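\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Areg}{\mathcal{A}_{\rm reg}}
\newcommand{\simp}{{\rm simp}}

\begin{document}

\title[Rank 2 Hitchin systems with arbitrary twist]{Monodromy of rank 2 Hitchin systems with arbitrary twist and duals of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the monodromy of the $L$-twisted rank $2$ Hitchin system, as a group of surface braids, for every line bundle $L$ on every compact Riemann surface. We then compute its kernel, and hence the fundamental group of the regular locus, when $\deg L\ge3$ and $|L^2|$ satisfies a transversality condition which holds for all very ample $L$. Smooth plane curves are the only exception. The computation rests on the following result. For an irreducible nodal plane curve of degree at least $5$ whose dual has only nodes and cusps, the fundamental group of the complement of the dual maps isomorphically to the simple braid group of the normalisation if and only if the curve has at least one node.
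\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the monodromy of the Hitchin system for rank $2$ Higgs bundles twisted by a line bundle $L$. We find the image of the monodromy with no positivity assumption on $L$, and we find its kernel in a range where the degree of $L$ can be of the order of the square root of the genus. The results are outlined below in the order in which they are proved.\\

Let $\Sigma$ be a compact Riemann surface of genus $g$ and $L$ a line bundle of degree $l>0$. The regular locus $\Areg\subset H^0(\Sigma,L^2)$ of the trace-free Hitchin system consists of the sections with simple zeros. We assume that it is non-empty and fix $a_0\in\Areg$, with spectral curve $\pi:S\to\Sigma$ and covering involution $\sigma$. A loop in $\Areg$ determines a braid of the zeros and a mapping class of $S$, giving homomorphisms
\[
\mu:\pi_1(\Areg)\to Br_{2l}(\Sigma),\qquad \rho:\pi_1(\Areg)\to Mod(S).
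\]
The action of $\rho$ on $H^1(S,\Z)$ is the monodromy of the $GL(2,\C)$-Hitchin fibration. We write $\tau$ for the loop $e^{2\pi it}a_0$. The image of $\mu$ lies in the {\em simple braid group}
\[
SB_{2l}(\Sigma)=\ker\big(Br_{2l}(\Sigma)\to H_1(\Sigma,\Z)\big).
\]

For $g>1$ and $L=K$ or $l>2g-2$, Baraglia and Schaposnik \cite{bs} showed that $\pi_1(\Areg)$ is generated by $\tau$ and lifts of {\em swaps}, the braids exchanging two zeros along an arc $\gamma$. They proved that these act by $\sigma$ and by the Dehn twists about the curves $\pi^{-1}(\gamma)$, and deduced the monodromy group with $\Z_2$-coefficients. Hyperelliptic curves with $L=K$ had been treated by Copeland \cite{cop}. Baraglia \cite{bar} later found the integral monodromy in all ranks, under the same assumptions on $L$.\\

In \S\ref{secimage} we remove these assumptions in rank $2$. If $h^0(L^2)=1$, the monodromy is generated by $\sigma$, so let $h^0(L^2)\ge2$. Let $D_0$ be the base divisor of $|L^2|$. Factor the map given by the moving part as
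\[
\Sigma\xrightarrow{\ f\ }Y\xrightarrow{\ \nu\ }\PP^r,
\]
where $Y$ is the normalisation of the image, and let $m$ be the degree of the image. Let $Q\subset\PP^r$ be the image of the points of $D_0$ and of the ramification points of $f$, and put $P=\nu^{-1}(Q)$. For $x\in Q$, let $c_x\in H_1(Y\setminus P,\Z)$ be the sum of the small positive loops around the points of $\nu^{-1}(x)$.

\begin{theorem}\label{thmimage}
The image of $\mu$ consists exactly of the braids $D_0+f^*b$, where $b$ belongs to
\[
\mathcal K=\ker\Big(Br_m(Y\setminus P)\longrightarrow H_1(Y\setminus P,\Z)\big/\langle c_x:x\in Q\rangle\Big).
\]
The image of $\rho$ consists of all lifts of these braids to $S$. It is generated by $\sigma$, one local monodromy for each $x\in Q$, and, for each arc $\gamma$ in $Y\setminus P$ joining two of the $m$ points, the product of the Dehn twists about the components of $(f\pi)^{-1}(\gamma)$.
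\end{theorem}

\begin{corollary}\label{corfull}
Suppose that $h^0(L^2)\ge3$. The image of $\mu$ is $SB_{2l}(\Sigma)$ if and only if $|L^2|$ has no base points and maps $\Sigma$ birationally onto its image. In that case the image of $\rho$ is generated by $\sigma$ and the Dehn twists about all the curves $\pi^{-1}(\gamma)$.
\end{corollary}

The calculation of the mod $2$ monodromy in \cite[\S4.4]{bs} uses only this generating set, so for $l\ge3$ it applies to all such $L$. Our description of the braid monodromy holds for incomplete linear systems too. For systems of monomials on $\PP^1$ it is due to Esterov and Lang \cite{el}.\\

In \S\ref{secdeg} and \S\ref{seckernel} we turn to the kernel. The main step is a theorem on plane curves.

\begin{theorem}\label{thmplane}
Let $C\subset\PP^2$ be an irreducible curve of degree $n\ge5$ with at most nodes and with normalisation $\Sigma$. Suppose that the dual curve $C^\vee$ has only nodes and ordinary cusps. Then the braid monodromy
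\[
\pi_1\big((\PP^2)^\vee\setminus C^\vee\big)\longrightarrow SB_n(\Sigma)
\]
is surjective. It is an isomorphism if and only if $C$ has at least one node.
\end{theorem}

These groups were studied for rational and elliptic curves by Zariski \cite{zar} and Kaneko \cite{kan}. Dolgachev and Libgober \cite{dl} stated the isomorphism for $n>2g-2$, and Shimada \cite{shi} proved it for general line bundles of degree $n\ge g+4$. Theorem \ref{thmplane} covers every genus $g<(n-1)(n-2)/2$ and shows that the remaining genus is a true exception.\\

Call $|L^2|$ {\em ordinary} if a general net in it has no base points, maps $\Sigma$ birationally onto a curve with at most nodes, and contains no divisor with fewer than $2l-2$ distinct points. This holds whenever $L$ is very ample or $l>g$ (Lemma \ref{lemordinary}).

\begin{theorem}\label{thmkernel}
Let $l\ge3$ and let $|L^2|$ be ordinary. The sequence
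\[
1\longrightarrow\Z\xrightarrow{\ \tau\ }\pi_1(\Areg)\xrightarrow{\ \mu\ }SB_{2l}(\Sigma)\longrightarrow1
\]
is exact if and only if $|L^2|$ does not embed $\Sigma$ in $\PP^2$. When it is exact and $g>1$, the kernel of $\rho$ is generated by $\tau^2$.
\end{theorem}

We do not determine the kernel when $l\le2$ or when $|L^2|$ is not ordinary. For smooth plane curves we show only that it is larger than $\langle\tau\rangle$.\\

The proofs rely on a description, given in \S\ref{secbraid}, of how the simple braid group changes when a handle is attached. Presentations of the group generated by swaps on a surface with boundary were found by Qiu and Zhou \cite{qz}, and generating sets have been used in monodromy problems by Banerjee and Salter \cite{basa}. We prove the form that we need directly, extending the description of the annular braid group in \cite{kp}. In \S\ref{secdeg} we use degeneration to lines in the manner of Moishezon and Teicher \cite{mt}, together with Randell's sweep of a real arrangement \cite{ran}.

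\section{Review of braid monodromy}

\subsection{Linear systems and spectral curves}\label{seclinear}

For a space $V$ of sections of a line bundle of degree $n$, let $V^\simp$ be the set of sections with simple zeros and $|V|^\simp$ its projectivisation. We write $\mu$ for the braid monodromy on the fundamental group of either space. The kernel of $\pi_1(V^\simp)\to\pi_1(|V|^\simp)$ is generated by $\tau$.

We use Zariski's hyperplane section theorem in the following form. The fundamental group of the complement of a projective hypersurface is unchanged on passing to a general plane, and is generated by meridians in any transverse line.

A loop in $\Areg$ defines a homeomorphism of $\Sigma$ which preserves the zeros of $a_0$, and $\rho$ gives one of its two lifts to $S$. Since $\rho(\tau)=\sigma$, both lifts lie in the image of $\rho$. The lifts of the swap along $\gamma$ are the Dehn twist about $\pi^{-1}(\gamma)$ and its product with $\sigma$ \cite[\S4.2]{bs}.

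\subsection{Swaps}

Let $F$ be a connected oriented surface with $m$ marked points. We write $Br(F)$ for its braid group and $SB(F)$ for the kernel of $Br(F)\to H_1(F,\Z)$. A subsurface carries the marked points that it contains. An {\em arc} is an embedded path which joins two distinct marked points and avoids the others, and $s_\gamma$ is the swap along the arc $\gamma$.

Swaps along disjoint arcs commute. Two arcs are {\em adjacent} if they share one endpoint and are otherwise disjoint. Swaps along adjacent arcs $\gamma,\delta$ satisfy the braid relation, and $s_\gamma^{\pm1}(\delta)=s_\delta^{\mp1}(\gamma)$ are the two arcs obtained by sliding the end of $\delta$ along $\gamma$.

\begin{lemma}\label{lemswaps}
Let $m\ge2$.
\begin{enumerate}
\item $SB(F)$ is generated by swaps. If $m\ge3$, they are all conjugate in $SB(F)$.
\item If $F'\subset F$ contains all the marked points and $\pi_1(F')\to\pi_1(F)$ is onto, then $SB(F')\to SB(F)$ is onto.
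\item If $F$ is an annulus and $m=2$, then $SB(F)$ is free on the swaps along two arcs whose union is a core curve.
\end{enumerate}
\end{lemma}
\begin{proof}
A swap is a meridian of the diagonal in the symmetric product, whose fundamental group is $H_1(F,\Z)$. So $SB(F)$ is the normal closure of one swap. If $m\ge3$, pushing a third point shows that the centraliser of a swap maps onto $H_1(F,\Z)$. This gives (1). Part (2) follows because $Br(F)$ is generated by the braids in a disc and the pushes of one point, so that $Br(F')\to Br(F)$ is onto. For (3), the product of two distinct points of $\C^*$ defines a fibre bundle over $\C^*$. Their sum identifies the fibre over $1$ with $\C\setminus\{\pm2\}$, and the two meridians are the stated swaps.
\end{proof}

\section{Calculations in the simple braid group}\label{secbraid}

\subsection{Attaching an arc}

Let $F$ be compact with non-empty boundary. Form $F^+$ by attaching a neighbourhood of an arc $\alpha$ in one of two ways:
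\begin{itemize}
\item[(a)] $\alpha$ has both ends in $F$ and runs once over a new $1$-handle;
\item[(b)] $\alpha$ has one end in $F$, leaves $F$ once, and ends at a new marked point.
\end{itemize}
Let $m$ be the number of marked points of $F^+$. Let $F_\alpha$ be $F$ cut along $\alpha$. It is homeomorphic to $F$ and has $m-2$ marked points.

\begin{proposition}\label{prophandle}
If $m\ge3$, then $SB(F^+)$ is generated by $SB(F)$ and $s_\alpha$. If $m\ge4$, a homomorphism $\phi:SB(F)\to G$ extends to $SB(F^+)$, with $s_\alpha\mapsto x$, provided that:
\begin{enumerate}
\item $x$ commutes with $\phi(SB(F_\alpha))$;
\item for each end of $\alpha$ in $F$, there is an arc $\beta\subset F$, adjacent to $\alpha$ at that end, such that $x$ and $\phi(s_\beta)$ satisfy the braid relation.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $y\sim z$ for the relation $yzy=zyz$. Choose one arc $\beta\subset F$ adjacent to $\alpha$ at each of its ends in $F$, and set
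\[
J=\big\langle\, Br(F),\ x\ \big|\ [x,Br(F_\alpha)]=1,\ x\sim s_\beta\,\big\rangle .
\]
The choice is immaterial, since $Br(F_\alpha)$ is transitive on the arcs adjacent at a given end.

In Bellingeri's presentation \cite{bel}, the braid group of a surface with boundary is generated by Artin's swaps $s_1,\dots,s_{m-1}$ and pushes of the first point. Apart from Artin's relations, each relation either involves only $s_1$ and the pushes, or says that a push commutes with some $s_i$, $i\ge2$. Hence in case (b) we have $Br(F^+)=J$ for $m\ge3$.

In case (a), extend $\alpha$ by arcs in $F$ to a simple closed curve through the marked points $p_1,\dots,p_m$, with $\alpha$ running from $p_m$ to $p_1$. Let $s_i$ swap $p_i$ and $p_{i+1}$ along this curve, and let $r$ be the braid which advances every point by one step. Let $B[i,j]$ be the braid group of $p_i,\dots,p_j$ in $F$, cut along the pieces of the curve that join the other points to the feet of the handle. Conjugation by $r$ gives a shift isomorphism $B[1,m-1]\to B[2,m]$, written $b\mapsto b^+$.

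Stratify the configuration space of $F^+$ by the number $k$ of points on the cocore of the handle. The $k$-th stratum is connected, of codimension $k$, and homotopy equivalent to the configuration space of $m-k$ points in $F$. By van Kampen's theorem the strata $k\le1$ give an HNN extension of $Br(F)$. The stratum $k=2$ adds one relation, saying that two points may cross the cocore in either order. Thus
\begin{equation}\label{eqhnn}
Br(F^+)=\big\langle\, Br(F),\ r\ \big|\ rbr^{-1}=b^+\ (b\in B[1,m-1]),\ r^2s_{m-1}r^{-2}=s_1\,\big\rangle .
\end{equation}
Applying case (b) to $Br(F)$ at its two ends gives two presentations of $J$. They have generators $(B[1,m-1],s_{m-1},x)$ and $(B[2,m],x,s_1)$, and relations respectively
\begin{gather*}
[s_{m-1},B[1,m-2]]=[x,B[2,m-1]]=1,\qquad s_{m-2}\sim s_{m-1}\sim x\sim s_1,\\
[x,B[2,m-1]]=[s_1,B[3,m]]=1,\qquad s_{m-1}\sim x\sim s_1\sim s_2 .
\end{gather*}
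So $b\mapsto b^+$, $s_{m-1}\mapsto x$, $x\mapsto s_1$ is an automorphism of $J$. By (\ref{eqhnn}), the resulting semi-direct product $J\rtimes\langle r\rangle$ is $Br(F^+)$.

In both cases, therefore, $SB(F^+)$ is the kernel of the map $J\to H_1(F,\Z)$ which sends $x$ to $0$. Put $M=Br(F_\alpha)$ and $M_0=SB(F_\alpha)$. Then $M/M_0=H_1(F,\Z)$ and $M$ normalises the subgroup generated by $SB(F)$ and $x$. This subgroup is thus the whole kernel, which proves the first assertion.

Let $m\ge4$ and put
\[
J_0=\big\langle\, SB(F),\ x\ \big|\ [x,M_0]=1,\ x\sim s_\beta\,\big\rangle .
\]
The surface $F_\alpha$ has a marked point off $\beta$, so the stabiliser of $\beta$ in $M$ maps onto $M/M_0$. Hence $M$ acts on $J_0$, by conjugation on $SB(F)$ and trivially on $x$, and $M_0$ acts by the corresponding inner automorphisms. The quotient of $J_0\rtimes M$ which identifies the two copies of $M_0$ has the presentation of $J$. It contains $J_0$ as the kernel of the map to $M/M_0$. So $J_0=SB(F^+)$.
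\end{proof}

\begin{corollary}\label{corgraph}
Let $F$ have at least three marked points. Let $\Theta\subset F$ be a connected graph whose vertices are the marked points, such that $\pi_1(\Theta)\to\pi_1(F)$ is onto. Suppose that $\Theta$ is a union of connected subgraphs, each with at least two vertices. Then $SB(F)$ is generated by the simple braid groups of regular neighbourhoods of these subgraphs. If $\Theta$ has no loops, it is generated by the swaps along the edges.
\end{corollary}
\begin{proof}
By Lemma \ref{lemswaps}(2) we may replace $F$ by a neighbourhood of $\Theta$. The swaps along a spanning tree generate the braid group of a disc. Attach the other edges one at a time and apply Proposition \ref{prophandle}. For a loop, choose an edge of the same subgraph which meets it and is not a loop. A neighbourhood of their union contains an arc running once over the new handle.
\end{proof}

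\subsection{Filling a hole}

Let $\hat F$ be obtained by gluing a disc to a boundary circle of $F$. A {\em bigon} around this disc is a pair of arcs in $F$ which cobound a disc in $\hat F$ containing it, with no marked points in the interior.

\begin{lemma}\label{lemfill}
Let $F$ have at least three marked points. Suppose that a homomorphism $\phi:SB(F)\to G$ takes the same value on the swaps along the two sides of one bigon. Then $\phi(s_\gamma)$ depends only on the isotopy class of $\gamma$ in $\hat F$. If $\hat F$ has non-empty boundary, then $\phi$ factors through $SB(\hat F)$.
\end{lemma}
\begin{proof}
The group $Br(F)$ is transitive on bigons. So is $SB(F)$, because pushes of a third point stabilise a bigon and map onto $H_1(F,\Z)$. Hence the hypothesis holds for every bigon. A generic isotopy of arcs in $\hat F$ crosses the centre of the disc finitely many times, and each crossing exchanges the sides of a bigon. This proves the first assertion. If $\hat F$ has boundary, it can be isotoped into $F$ fixing the marked points, and restricting $\phi$ to this copy gives the factorisation.
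\end{proof}

\section{The image of the monodromy}\label{secimage}

\subsection{Birational linear systems}

\begin{proposition}\label{propbirational}
Let $\nu:Y\to\PP^r$ be birational onto a curve of degree $m\ge3$, and let $P\subset Y$ be finite. Let $\Gamma\subset Br_m(Y\setminus P)$ be the monodromy group of the reduced hyperplane sections disjoint from $P$. Then $\Gamma$ contains $SB_m(Y\setminus P)$.
\end{proposition}
\begin{proof}
Passing to a general net, we may take $r=2$. By Lemma \ref{lemswaps}(2) we may enlarge $P$, so that it contains the ramification points of $\nu$ and $P=\nu^{-1}(\nu(P))$.

A general pencil of lines gives a map $Y\to\PP^1$. Its special values are simple tangents, and one line through each $x\in\nu(P)$. Join them to a base value by paths which are otherwise disjoint. Over the path to a simple tangent lies an arc, and the monodromy is the swap along it. Over the path for $x$ lies a star centred at each $q\in\nu^{-1}(x)$, whose number of legs $k_q$ is the multiplicity of the branch at $q$. The monodromy $R_x$ rotates each of these stars by one step. It fixes at least one marked point outside the stars, since the multiplicity of $x$ is less than $m$.

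For $k_q\ge2$, join consecutive ends of the star by arcs to form a polygon around $q$. We claim that the swaps along its sides lie in $\Gamma$. This is a statement about lines close to a general line through $x$. It is unaffected by varying that line, so we may test it near the tangent line of the branch.

Choose affine coordinates $(\xi,\eta)$, with general line at infinity, in which the branch is $(z^{k},z^{k'}+\cdots)$, where $k=k_q<k'$. For small general $a$, the function $\eta-a\xi$ restricts to a covering of degree $k'$ from a disc around $q$ to a disc. Its critical points other than $q$ are simple tangencies. The star and the arcs of these tangencies form a connected graph. So one such arc $\beta$ joins an end of the star to a point which is not an end. On this disc $R_x$ is the rotation of the star, and hence
\[
R_x(\beta)=s_\delta^{\pm1}(\beta)=s_\beta^{\mp1}(\delta)
\]
for a side $\delta$ of the polygon. Thus $s_\delta\in\Gamma$, and conjugation by $R_x$ gives the other sides. This proves the claim.

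Return to the general pencil. The arcs of the simple tangents and the polygons form a connected graph. Let $F$ be a regular neighbourhood of it. By Corollary \ref{corgraph}, $\Gamma$ contains the image of $SB(F)$.

For each $q\in P$ with $k_q=1$, attach to $F$ a handle running around the leg to $q$. Put $x=\nu(q)$. Deleting from $F$ thin neighbourhoods of the polygons and legs belonging to $x$ removes only boundary collars and slits, so leaves it connected. Hence there is an arc $\beta\subset F$ from the end of the leg to a marked point outside these stars, which avoids the other stars of $x$. The arc $R_x(\beta)$ runs once over the new handle, and its swap lies in $\Gamma$.

By Proposition \ref{prophandle}, $\Gamma$ contains the image of the simple braid group of the enlarged surface. This surface carries $\pi_1(Y\setminus P)$, since the preimage of the complement of the paths is a union of discs disjoint from $P$. Lemma \ref{lemswaps}(2) completes the proof.
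\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thmimage}]
The members of $|L^2|$ are the divisors $D_0+f^*D$, where $D$ is a hyperplane section of $Y$. Such a divisor is reduced exactly when $D$ is reduced and disjoint from $P$. We must show that the monodromy group $\Gamma$ of these $D$ is $\mathcal K$.

If $m\le2$, then $Y$ is a line or a conic and $D$ runs over all configurations, so $\Gamma=Br_m(Y\setminus P)=\mathcal K$. In general $\Gamma$ is generated by meridians. The meridian around the hyperplanes through $x\in Q$ has homology class $c_x$. The other meridians are braids supported in discs in $Y\setminus P$, and have class zero. So the image of $\Gamma$ in $H_1(Y\setminus P,\Z)$ is spanned by the $c_x$, and Proposition \ref{propbirational} gives $\Gamma=\mathcal K$ for $m\ge3$.

A swap in $Y\setminus P$ pulls back to a product of swaps along disjoint arcs. The statements about $\rho$ now follow from \S\ref{seclinear} and Lemma \ref{lemswaps}(1).
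\end{proof}

\begin{proof}[Proof of Corollary \ref{corfull}]
If $D_0=0$ and $\deg f=1$, then $P$ is empty and $\mathcal K=SB_{2l}(\Sigma)$. Otherwise the permutation monodromy fixes a base point or preserves the partition into $m\ge2$ fibres of $f$, so it is not the symmetric group.
\end{proof}

\begin{remark}
For $g=2$ and $L=K$, the map $f$ is the hyperelliptic covering and $m=2$. The permutation monodromy then has order $8$. So not every swap occurs, and this one case should be excluded from the description of the mod $2$ monodromy in \cite{bs}.
\end{remark}

\section{Degeneration to a union of lines}\label{secdeg}

\subsection{The local model}

Fix distinct points $x_1,\dots,x_k\in\C$, where $k\ge1$. For $\epsilon\in(\C^*)^k$, let $X_\epsilon$ be the set of $(a,b)\in\C^2$ for which
\begin{equation}\label{eqmodel}
ax+b=\sum_{i=1}^k\frac{\epsilon_i}{x-x_i}
\end{equation}
has $k+1$ distinct solutions in $\PP^1$. Here we clear denominators and regard the equation as a binary form of degree $k+1$.

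\begin{lemma}\label{lemmodel}
For general $\epsilon$, the monodromy $\pi_1(X_\epsilon)\to SB_{k+1}(\PP^1\setminus\{x_1,\dots,x_k\})$ is an isomorphism.
\end{lemma}
\begin{proof}
The union $X$ of the $X_\epsilon$ is the space of binary forms with distinct roots, none equal to an $x_i$. The function $\epsilon_1$ and the roots identify $X$ with the product of $\C^*$ and the configuration space. The winding numbers of the ratios $\epsilon_i/\epsilon_1$ give the homology class of a braid. So the simple braid group is the kernel of $\pi_1(X)\to\pi_1((\C^*)^k)$.

Up to a constant, the discriminant of (\ref{eqmodel}) is monic of degree $2k$ in $b$. Its roots are the critical values of $\sum\epsilon_i/(x-x_i)-ax$. For each $\epsilon$ these are distinct for general $a$, because the derivative of a critical value with respect to $a$ is minus the critical point. So the hypersurface $Z\subset B=\C\times(\C^*)^k$ on which two roots coincide contains no line $\C\times\{\epsilon\}$.

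The projection $X\to B$ has a continuous section, given by large positive $b$. Over $B\setminus Z$ it is a fibre bundle, so $\pi_1(B\setminus Z)$ acts on the fundamental group $\Phi$ of the fibre. By the Zariski--van Kampen theorem, $\ker(\pi_1(X)\to\pi_1(B))$ is the largest quotient of $\Phi$ on which
\[
N=\ker\big(\pi_1(B\setminus Z)\to\pi_1(B)\big)
\]
acts trivially. Likewise $\pi_1(X_\epsilon)$ is the largest quotient on which $\pi_1((\C\times\{\epsilon\})\setminus Z)$ acts trivially. The map $B\setminus Z\to(\C^*)^k$ is smooth and surjective with connected fibres, so the fundamental group of a general fibre maps onto $N$ \cite[Lemma 1.5]{nor}. Hence the two quotients agree.
\end{proof}

\subsection{Local groups}\label{seclocal}

Choose general real numbers $0<a_1<\dots<a_n$ with $a_{v+1}>2a_v$. Let $\Lambda_v\subset\PP^2$ be the line defined by $\lambda_v=y-a_vx-a_v^2$, and use $x$ as a coordinate on it. The lines $\Lambda_i,\Lambda_j$ meet at $x=-a_i-a_j$. So the nodes on each line are real and are ordered by their indices.

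Let $T$ be a connected graph on $\{1,\dots,n\}$ with $n+g-1$ edges, written $ij$ with $i<j$. Consider the curves
\[
C_t:\qquad \prod_v\lambda_v=\sum_{i<j}t_{ij}\prod_{v\ne i,j}\lambda_v .
\]
For $e\in T$ we take $t_e=tc_e$, with general constants $c_e$. By the implicit function theorem, we can choose $t_e=O(t^2)$ for $e\notin T$ so that the corresponding nodes persist. For small $t\neq0$, the curve $C_t$ is irreducible and nodal, with normalisation $\Sigma$ of genus $g$. Let $V$ be the space of linear forms, viewed as sections on $\Sigma$, and put $G=\pi_1(V^\simp)$.

Topologically, $\Sigma$ is obtained by deleting from each $\Lambda_v$ small discs around the nodes belonging to $T$, leaving a surface $\Lambda_v^\circ$, and inserting a neck for each $e\in T$. We mark the point at infinity of $\Lambda_v$ and call it $v$.

For $e=ij\in T$, define annuli $A_e^0,A_e^1,A_e^2$, each with marked points $i$ and $j$. Each is a neighbourhood of the neck together with two vertical rays to infinity, one in $\Lambda_i$ and one in $\Lambda_j$. The rays lie in the following half-planes:
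\[
A_e^0:\ (\text{upper},\text{upper}),\qquad A_e^1:\ (\text{lower},\text{upper}),\qquad A_e^2:\ (\text{lower},\text{lower}).
\]
Put $F_v=\Lambda_v^\circ\cup\bigcup_{e\ni v}A_e^1$. This is a planar surface, and $A_{ij}^0\subset F_i$, $A_{ij}^2\subset F_j$. A {\em lift} of a subsurface $F\subset\Sigma$ will mean a homomorphism $\phi:SB(F)\to G$ such that $\mu\phi$ is induced by the inclusion.

\begin{proposition}\label{proplocal}
For small $t$ there are lifts $\phi_v$ of the surfaces $F_v$, such that $\phi_i=\phi_j$ on $SB(A_{ij}^1)$ for $ij\in T$. The groups
\[
E_{ij}^0=\phi_i(SB(A_{ij}^0)),\qquad E_{ij}^1=\phi_i(SB(A_{ij}^1)),\qquad E_{ij}^2=\phi_j(SB(A_{ij}^2))
\]
have the following properties. The $E_e^0$ generate $G$. For $p<q<r<s$,
\begin{equation}\label{eqcommute}
[E^2_{pq},E^0_{rs}]=1,\qquad [E^1_{pr},E^1_{qs}]=1,\qquad [E^0_{ps},E^0_{qr}]=1,
\end{equation}
whenever the two edges concerned belong to $T$.
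\end{proposition}
\begin{proof}
We work in the plane of forms $y-ax-b$. Put $o_v=(a_v,a_v^2)$ and let $H_{ij}$ be the line through $o_i$ and $o_j$. It parametrises the lines through $\Lambda_i\cap\Lambda_j$. The discriminant $\Delta_t$ is the dual curve of $C_t$, of degree $2(n+g-1)$. A transverse pencil has two tangencies in each neck, so $\Delta_t$ converges to $2\sum_{e\in T}H_e$.

Let $o$ be a real point of this arrangement, lying on $k$ of its lines. Let $U$ be a small bidisc centred at $o$ and thin in the $a$-direction. For small $t$, the curve $\Delta_t\cap U$ is finite of degree $2k$ over the $a$-disc. So $\pi_1(U\setminus\Delta_t)$ is generated by the meridians in any vertical disc which meets $\Delta_t$ in $2k$ distinct points. We rescale around $o$.

Suppose that $o$ is not one of the $o_v$. Then it lies on one line, or on two lines with disjoint edges. Each neck concerned contains two points of the divisor. After rescaling by $\sqrt t$, the neck converges to a hyperbola, and these points become a pair in $\C^*$ with fixed product and arbitrary sum. When $k=2$ the two sums are independent. By Lemma \ref{lemswaps}(3), monodromy identifies the fundamental group of the limit model with the product of the simple braid groups of the necks.

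Suppose that $o=o_v$. Then the part of $\Sigma$ near $\Lambda_v$, including its necks, contains $k+1$ points of the divisor. Away from the necks this part is the graph
\[
\lambda_v=t\sum_w c_{vw}/\lambda_w+O(t^2),
\]
where $w$ runs over the neighbours of $v$ in $T$. Rescaling by $t$ gives the model (\ref{eqmodel}) with general $\epsilon$, to which Lemma \ref{lemmodel} applies.

In both cases the other points of the divisor stay in small discs, and a compact deformation retract of the model maps into $U\setminus\Delta_t$ for small $t$. This map is onto on fundamental groups, since the model contains all $2k$ meridians of a vertical disc. Its composite with the local braid monodromy is an isomorphism. Hence the local monodromy identifies $\pi_1(U\setminus\Delta_t)$ with the simple braid group, or product of such groups, just described. Being given by monodromy, these identifications are compatible with inclusions of bidiscs.

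We base all these groups through the convex set $\Omega=\{a\in\mathbb R,\ {\rm Im}\,b>0\}$. It misses the arrangement, so any given compact part of it misses $\Delta_t$ for small $t$. The line $(a,b)$ meets $\Lambda_v$ at $x=(a_v^2-b)/(a-a_v)$. For $(a,b)\in\Omega$, this point is in the upper half-plane if $a<a_v$, at infinity if $a=a_v$, and in the lower half-plane if $a>a_v$. As $b$ moves vertically to infinity, the point moves along a vertical ray to the marked point $v$.

The group at $o_v$ therefore gives a lift $\phi_v$ of $F_v$. A real point of $H_{ij}$ gives a lift of $A^0_{ij}$, $A^1_{ij}$ or $A^2_{ij}$, according as $a<a_i$, $a_i<a<a_j$ or $a>a_j$. Cover a large real segment of $H_{ij}$ by finitely many bidiscs. By compatibility, the lift is constant on each of these three intervals, also across double points. It agrees with $\phi_i$ and $\phi_j$ at their ends.

At a double point the two lifts commute. The lines $H_{pq},H_{rs}$ meet at $a_q<a<a_r$, and so do $H_{pr},H_{qs}$. The lines $H_{ps},H_{qr}$ meet at $a<a_p$, because $a_p+a_s>a_q+a_r$. This gives (\ref{eqcommute}).

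Finally, for $a$ large and negative, the pencil with fixed $a$ is transverse to $\Delta_t$. Its meridians generate the groups $E_e^0$, and they generate $\pi_1(|V|^\simp)$. Their product is a large circle in $b$, which represents $\tau$. So they generate $G$.
\end{proof}

\subsection{Changing the rays}

\begin{lemma}\label{lemrays}
Let $ij\in T$.
\begin{enumerate}
\item If $pq\in T$ is disjoint from $ij$ and $p<i$, then $E^0_{ij}$ commutes with $E^1_{pq}$.
\item The surface $A^0_{ij}\cup\bigcup_{p<i}A^1_{pj}$ has a lift which agrees with $\phi_i$ on $A^0_{ij}$ and with $\phi_j$ on each $A^1_{pj}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper and lower rays in $\Lambda_i$ to the neck $ij$ differ by a loop around the necks $ij'$ with $j'>j$. The group $SB(A^1_{ij'})$ contains the braid which pushes $i$ and $j'$ around the neck in opposite directions. Hence a product $\omega$ of such braids and their inverses carries $A^1_{ij}$ to $A^0_{ij}$ in $F_i$. So $E^0_{ij}$ is conjugate to $E^1_{ij}$ by an element of $\langle E^1_{ij'}:j'>j\rangle$. Similarly, $E^2_{ij}$ is conjugate to $E^1_{ij}$ by an element of $\langle E^1_{i'j}:i'<i\rangle$.

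We deduce (1) from (\ref{eqcommute}). If $q<i$, then $E^0_{ij}$ commutes with all the $E^2_{p'q}$, and we use induction on $p$. If $i<q<j$, then $E^1_{pq}$ commutes with all the $E^1_{ij'}$ with $j'\ge j$, and so with $E^0_{ij}$. If $q>j$, then $E^0_{ij}$ commutes with all the $E^0_{pq'}$ with $q'>j$, and we use descending induction on $q$.

For (2), restrict $\phi_j$ to $A^1_{ij}\cup\bigcup_{p<i}A^1_{pj}$. Transport this surface by $\omega$ and conjugate the lift by $\phi_i(\omega)$. Nothing changes on $A^1_{pj}$, because $\omega$ is supported away from it and $\phi_i(\omega)$ commutes with $E^1_{pj}$ by (\ref{eqcommute}).
\end{proof}

\section{The kernel of the monodromy}\label{seckernel}

\subsection{Assembling the local groups}

Let $n\ge5$ and $0\le g<(n-1)(n-2)/2$. List all pairs {\em except} $1n$, in the order
\[
12,13,\dots,1(n-1);\quad 2n,23,\dots,2(n-1);\quad 34,\dots,3n;\quad 45,\dots,4n;\quad\dots
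\]
and let $T$ consist of the first $n+g-1$ of them. The first $n-1$ form a spanning tree. The omitted pair is the node required in Theorem \ref{thmplane}.

\begin{proposition}\label{propassemble}
For $1\le i\le n-1$, the surface $\Sigma_i=F_1\cup\dots\cup F_i$ has a lift $\phi$ which restricts to $\phi_v$ on $F_v$ for all $v\le i$.
\end{proposition}
\begin{proof}
The case $i=1$ is clear. Suppose that $\phi$ is given on $\Sigma_{i-1}$. In each of the annuli $A^1_{pq}$ with $p<i$, and $A^0_{ij}$, choose two arcs whose union is a core curve. For an edge $e$, call them $\alpha_e,\alpha'_e$.

Taking the edges $e=ij$ in the listed order, we attach first $\alpha_e$ and then $\alpha'_e$. At each step let $F$ be the current surface, $\alpha$ the new arc and $x=\phi_i(s_\alpha)$. We verify the conditions of Proposition \ref{prophandle}, using the following observation.
\begin{itemize}
\item[$(*)$] On a neighbourhood of the chosen arcs in $F$ which end at $i$, the lift $\phi$ agrees with $\phi_i$. On a neighbourhood of those which end at $j$, it agrees with the lift of Lemma \ref{lemrays}(2).
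\end{itemize}
Indeed, the lifts agree on the swaps along these arcs, which generate by Corollary \ref{corgraph} or Lemma \ref{lemswaps}(3). Both of the lifts named in $(*)$ are also defined on $s_\alpha$, with value $x$.\\

{\bf Case (1): $e=2n$.} For either choice of $\alpha$, the annuli $A^1_{1q}$ with $3\le q\le n-1$ contain all the marked points of $F_\alpha$. They carry its fundamental group, because $1n\notin T$. By Corollary \ref{corgraph} and Lemma \ref{lemrays}(1), $x$ commutes with $\phi(SB(F_\alpha))$. At the end $2$, the braid relation holds with $\alpha_{12}$, by $(*)$. If $\alpha=\alpha'_{2n}$, we also need an arc at the end $n$. Slide $\alpha_{2n}$ along $\alpha_{12}$ on the side away from $\alpha$, and apply $(*)$ again.\\

For every other edge $e=ij$, put $(w,h)=(n,1)$ if $i=2$, and $(w,h)=(1,2)$ if $i>2$. The vertices $w,i,j,h$ are distinct. The annuli joining $i$ to $w$, $h$ to $i$, and $h$ to $j$ already lie in $F$. Let $\beta$ be a chosen arc from $i$ to $w$, and put $\delta=\alpha_{hj}$. By $(*)$, the braid relations hold with $\beta$ and $\delta$.

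Let $\Theta$ be the graph of all chosen arcs in $F$ except $\alpha'_{hj}$. It carries $\pi_1(F)$, since $F$ contains the whole of $F_h$. Without crossing $\alpha$, slide all the ends at $i$ along $\beta$ to $w$, and all the ends at $j$ along $\delta$ to $h$. Discard $\beta$ and $\delta$. We obtain a connected graph on the $n-2\ge3$ marked points of $F_\alpha$ which carries $\pi_1(F_\alpha)$. It is the union of the following subgraphs:
\begin{itemize}
\item[(i)] the individual arcs of the edges disjoint from $e$;
\item[(ii)] the subgraph coming from the arcs at $i$ other than $\alpha_e$, which is connected and contains $w$ and $h$;
\item[(iii)] the subgraph coming from the arcs at $j$ other than $\alpha_e$, which is empty or is connected with at least two vertices;
\item[(iv)] when $\alpha=\alpha'_e$, the arc $\gamma$ from $w$ to $h$ coming from $\alpha_e$.
\end{itemize}
The element $x$ commutes with the groups from (i) by Lemma \ref{lemrays}(1), and with those from (ii) and (iii) by $(*)$.\\

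{\bf Case (2): $\alpha=\alpha_e$.} There is no arc (iv), so Corollary \ref{corgraph} gives the required commutation.\\

{\bf Case (3): $\alpha=\alpha'_e$.} It remains to show that $x$ commutes with $\phi(s_\gamma)$. Let $\gamma_0$ be the arc from $w$ to $j$ obtained from $\alpha_e$ by the first slide, so that $\gamma=s_\delta^{\pm1}(\gamma_0)$. Slide the end of $\gamma_0$ at $j$ along $\alpha$, through the angle between $\alpha_e$ and $\alpha$ which does not contain $\delta$. The result $\beta^*$ starts at $w$, goes once around the neck $e$ on the side of $\Lambda_i$, and ends at $i$. The arcs $\beta^*,\alpha,\delta$ form an embedded chain. We claim that
\begin{equation}\label{eqkey}
[\phi_i(s_{\beta^*}),\phi(s_\delta)]=1 .
\end{equation}

Let $Z_0$ be the union of the annuli at $i$ which precede $e$ in the list, cut along $\delta$ so that $h$ is no longer marked. It contains the marked points $i$ and $w$. Let $Z$ be the union of $Z_0$ with the annuli $A^0_{ij'}$ which follow $e$. Cut $F_i$ along short segments from $h$ and $j$ to their boundary circles. The resulting surface contains $\beta^*$ and can be isotoped onto $Z$. So we may take $\beta^*\subset Z$.

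Either $Z=Z_0$, or Corollary \ref{corgraph} applies. In both cases $SB(Z)$ is generated by $SB(Z_0)$ and the groups $SB(A^0_{ij'})$. On $SB(Z_0)$ we have $\phi_i=\phi$, and $Z_0$ is disjoint from $\delta$ in $F$. Each $E^0_{ij'}$ commutes with $E^1_{hj}$ by Lemma \ref{lemrays}(1). This proves (\ref{eqkey}).

By (\ref{eqkey}) and the two lifts in $(*)$, the elements $\phi_i(s_{\beta^*}),x,\phi(s_\delta)$ satisfy Artin's relations. They define a homomorphism from the braid group of a disc around the chain. This homomorphism takes $s_{\gamma_0}$ to $\phi_i(s_{\gamma_0})=\phi(s_{\gamma_0})$, and hence takes $s_\gamma$ to $\phi(s_\gamma)$. Since $\gamma$ and $\alpha$ are disjoint in the disc, $x$ commutes with $\phi(s_\gamma)$.\\

Once all the arcs are attached, we have a lift of $\Sigma_i$ with one disc in $\Lambda_i^\circ$ removed. The union of the annuli at $i$ contains a bigon around this disc, and $\phi=\phi_i$ on that union. The sides of the bigon are isotopic in $F_i$, so Lemma \ref{lemfill} gives a lift of $\Sigma_i$. It agrees with $\phi_i$ on every swap in $F_i$.
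\end{proof}

\begin{proposition}\label{propcentral}
For this graph $T$, the kernel of $\mu:G\to Br_n(\Sigma)$ is generated by $\tau$.
\end{proposition}
\begin{proof}
The surface $\Sigma_{n-1}$ is $\Sigma$ with one disc in $\Lambda_n^\circ$ removed. Its lift $\phi$ is onto $G$, by Proposition \ref{proplocal}. It agrees with $\phi_n$ on the union of the annuli at $n$, so by Lemma \ref{lemfill}, $\phi(s_\gamma)$ depends only on the isotopy class of $\gamma$ in $\Sigma$. A braid which is trivial in $\Sigma$ fixes all these classes. Hence $\ker\mu$ is central.

The kernel of $Br(\Sigma_{n-1})\to Br(\Sigma)$ is the normal closure of the push $\partial$ of one point around the boundary. The centraliser of $\partial$ maps onto $H_1(\Sigma,\Z)$, so this is also its normal closure in $SB(\Sigma_{n-1})$. Therefore $\ker\mu$ is cyclic, generated by $\phi(\partial)$.

Let $\deg:G\to\Z$ be the winding number of the discriminant. Then $\deg\tau=d$, where $d=2(n+g-1)$. Since $\tau\in\ker\mu$, it suffices to show that $d$ divides the degree of every element of $\ker\mu$.

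The image of such an element in $|V|^\simp$ bounds a disc in the configuration space, and also a disc in $|V|$. Together these form a sphere in the symmetric product, whose intersection number with the diagonal is congruent to the degree modulo $d$. The diagonal has class $d\xi-2\theta$, where $\xi$ is integral and $\theta$ is pulled back from the Jacobian \cite[VIII.5]{acgh}. As $\theta$ vanishes on spheres, the intersection number is divisible by $d$.
\end{proof}

\subsection{Plane curves}

\begin{proof}[Proof of Theorem \ref{thmplane}]
Surjectivity is Proposition \ref{propbirational}.

Suppose that $C$ has a node, so that $g<(n-1)(n-2)/2$. The variety of irreducible nodal plane curves of degree $n$ and genus $g$ is irreducible, by Harris's theorem \cite{har}. The curves whose duals have only nodes and ordinary cusps form a Zariski open subset. This subset contains $C$, so it is dense and connected. Over it the dual curves are equisingular, by the Pl\"ucker formulae, and their complements form a locally trivial family. We may therefore take $C$ arbitrarily close to the curve $C_t$ of Proposition \ref{propcentral}.

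A compact deformation retract of the complement of $C_t^\vee$ then lies in the complement of $C^\vee$. The induced map of fundamental groups commutes with $\mu$. It is onto, because the two duals have the same degree and a common transverse line provides generators for both groups. Since $\mu$ is injective on the first group, it is injective on the second.\\

Now let $C$ be smooth. The $n$ points of a transverse line section are also distinct points of that line. This gives a homomorphism $\psi$ from $\pi_1((\PP^2)^\vee\setminus C^\vee)$ to the mapping class group of a sphere with $n$ marked points, which takes meridians to swaps.

Suppose that $\mu$ is injective, and view $\psi$ as defined on $SB_n(\Sigma)$. By Lemma \ref{lemswaps}(1), each arc $\gamma$ in $\Sigma$ determines an arc $\bar\gamma$ in the sphere, with the same endpoints, such that $\psi(s_\gamma)=s_{\bar\gamma}$. The square of a swap is a Dehn twist, and two Dehn twists commute only if their curves can be made disjoint \cite[\S3.3]{fm}. So disjoint arcs go to disjoint arcs.

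Let $\beta,\gamma$ join the points $1$ and $2$, with union a non-separating simple closed curve. The other marked points can be joined by a chain of arcs disjoint from both. Taking geodesic representatives in the sphere, we get a connected graph on the other points which is disjoint from $\bar\beta$ and $\bar\gamma$. These two arcs therefore lie in a disc with two marked points, so $\bar\beta=\bar\gamma$.

Let $\delta$ be adjacent to $\beta$ and join $2$ to $3$. The arcs $\beta$ and $s_\delta^2(\beta)$ bound a disc containing the point $3$. As $g>0$, one arc $\gamma$ forms a non-separating curve with each of them. So $s_{\bar\delta}^2$ fixes $\bar\beta$, and the curves surrounding $\bar\beta$ and $\bar\delta$ can be made disjoint. This is impossible, since they enclose $\{1,2\}$ and $\{2,3\}$ and there is a fourth marked point.
\end{proof}

\subsection{The fundamental group of the regular locus}

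\begin{lemma}\label{lemordinary}
If $L$ is very ample and $l\ge2$, or if $l>g$, then $|L^2|$ is ordinary.
\end{lemma}
\begin{proof}
In both cases every effective divisor of degree $3$ imposes independent conditions on $H^0(\Sigma,L^2)$. This follows by taking products of sections of $L$ in the first case, and from Riemann--Roch in the second. In particular $L^2$ is very ample, so a general plane projection is birational onto a curve with at most nodes.

Consider a family of divisors $D$ with fixed multiplicities. Its tangent vectors are sections vanishing on $D-D_{\rm red}$. If this divisor has degree at least $3$, the family has codimension at least $3$ and misses a general net.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmkernel}]
Let $C$ be the plane curve given by a general net in $|L^2|$. Its degree is $2l\ge6$. By assumption its only special tangents are simple bitangents and ordinary flex lines, so $C^\vee$ has only nodes and ordinary cusps. Smooth plane curves are linearly normal, so $C$ is smooth exactly when $|L^2|$ embeds $\Sigma$ in $\PP^2$.

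By the hyperplane section theorem, $\pi_1(\Areg)/\langle\tau\rangle$ is the fundamental group of the complement of $C^\vee$. The winding number of the discriminant shows that $\tau$ has infinite order. The first assertion now follows from Theorem \ref{thmplane}.

Finally, let $g>1$ and suppose that $\rho(\gamma)=1$. By the Birman--Hilden theorem \cite{bh}, a homeomorphism of $S$ which commutes with $\sigma$ and is isotopic to the identity is isotopic to it through such homeomorphisms. So $\mu(\gamma)$ is trivial in the mapping class group of $\Sigma$ with its marked points. The braid group injects into this group when $g>1$ \cite[\S9.1]{fm}. Hence $\gamma=\tau^k$ for some $k$, and $k$ is even because $\rho(\tau)=\sigma$ has order $2$.
\end{proof}

\end{document}
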